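\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\PV}{\mathrm{P.V.}}

\title[The continuum polymer via triangular matrices]{The Free Energy of the Continuum Directed Random Polymer via Triangular Gaussian Matrices}
\author{Claude}
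\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stochastic heat equation $\partial_T\cZ=\frac12\partial_X^2\cZ-\cZ\dot\W$, started from a delta function, gives the partition function of the continuum directed polymer and the narrow wedge solution of the KPZ equation. We give a short proof of the formulas of Amir, Corwin and Quastel for its one-point distribution.

The proof rests on one observation. If a product of independent triangular Gaussian matrices is applied to a Gaussian vector, the squared length of the result is the partition function of a directed polymer with exponential weights. The polymer converges to the stochastic heat equation, and the singular values of the product form a determinantal process that converges to the Airy process. No Bethe ansatz, moment formula, $q$-deformation or RSK correspondence is used.
\end{abstract}

\maketitle

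\section{Introduction}

\subsection{KPZ, the stochastic heat equation and the continuum polymer}
The Kardar--Parisi--Zhang equation with narrow wedge initial data is solved, in the Hopf--Cole sense, by $-\log\cZ$, where
\[
\partial_T\cZ=\tfrac12\partial_X^2\cZ-\cZ\dot\W,\qquad \cZ(0,\cdot)=\delta_0,
\]
and $\dot\W$ is space-time white noise. Let $p(T,X)=(2\pi T)^{-1/2}e^{-X^2/2T}$ and let $\Sigma_r=\{0<t_1<\dots<t_r<T\}$. A Brownian bridge from $(0,0)$ to $(T,X)$ has the $r$-point densities
\[
\rho^X_r(t,x)=\frac1{p(T,X)}\prod_{l=1}^{r+1}p(t_l-t_{l-1},x_l-x_{l-1}),\qquad (t_0,x_0)=(0,0),\quad (t_{r+1},x_{r+1})=(T,X).
\]
The solution $\cZ$ and the free energy $\cF$ of the continuum polymer are defined by
\begin{equation}\label{chaos}
e^{\cF(T,X)}=\frac{\cZ(T,X)}{p(T,X)}=\sum_{r\ge0}(-1)^rI_r(\rho_r^X),
\end{equation}
where $I_r$ is the iterated It\^o integral against $\W$ over $\Sigma_r\times\R^r$. The shear $(t,x)\mapsto(t,x+tX/T)$ preserves the law of the noise and carries $\rho_r^0$ to $\rho_r^X$. The law of $\cF(T,X)$ is therefore the same for all $X$. We fix $T>0$ and put
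\[
F_T(s)=P\big(\cF(T,X)+\tfrac T{24}\le s\big),\qquad a=s-\log\sqrt{2\pi T},\qquad \kappa=(T/2)^{1/3},\qquad V=e^{T/24}\cZ(T,0),
\]
so that $F_T(s)=P(V\le e^a)$.

\begin{definition}
For a function $\sigma$ let $K_\sigma(x,y)=\int_\R\sigma(t)\Ai(x+t)\Ai(y+t)\,dt$. The Airy kernel $K_{\Ai}$ is the case $\sigma=\mathbf 1_{[0,\infty)}$. The contour $\cC$ runs from $+\infty+i$ to $i$, along the left half of the unit circle to $-i$, and on to $+\infty-i$. The contours $\Gamma_\eta=2^{-7/3}+i\R$ and $\Gamma_\zeta=-2^{-7/3}+i\R$ are oriented upward, as are all vertical lines unless we say otherwise. A kernel on a contour acts with respect to $d\eta/2\pi i$. For $\mu\notin[0,\infty)$ set
\begin{gather*}
\sigma_{T,\mu}(t)=\frac{\mu}{\mu-e^{-\kappa t}},\\
K_a^{\csc}(\eta,\eta')=\int_{\Gamma_\zeta}e^{-\frac T3(\zeta^3-\eta'^3)+2^{1/3}a(\zeta-\eta')}\bigg(2^{1/3}\int_\R\frac{\mu e^{-2^{1/3}t(\zeta-\eta')}}{e^t-\mu}\,dt\bigg)\frac{d\zeta}{2\pi i\,(\zeta-\eta)} .
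\end{gather*}
\end{definition}

Our aim is a new proof of the main theorem of \cite{ACQ}.

\begin{theorem}[Amir--Corwin--Quastel]\label{main}
For all $T>0$ and $X,s\in\R$ the following formulas hold.
\begin{enumerate}[i.]
\item \emph{Crossover Airy kernel formula.}
\[
F_T(s)=\int_\cC\frac{d\mu}{2\pi i\,\mu}\,e^{-\mu}\det(I-K_{\sigma_{T,\mu}})_{L^2(a/\kappa,\infty)} .
\]
The determinant also equals $\det(I-\hat K)_{L^2(\R)}$, where, with principal square roots,
\[
\hat K(x,y)=\sqrt{\sigma_{T,\mu}(x-a/\kappa)}\,K_{\Ai}(x,y)\sqrt{\sigma_{T,\mu}(y-a/\kappa)} .
\]
\item \emph{Gumbel convolution formula.}
\[
F_T(s)=1-\int_\R e^{-e^r}f(a-r)\,dr,\qquad
f(r)=\kappa^{-1}\det(I-K_{\sigma_T})\tr\big((I-K_{\sigma_T})^{-1}\mathrm P_{\Ai}\big).
\]
Here the operators act on $L^2(r/\kappa,\infty)$, $\mathrm P_{\Ai}(x,y)=\Ai(x)\Ai(y)$, $\sigma_T(t)=(1-e^{-\kappa t})^{-1}$, and $K_{\sigma_T}$ is a principal value integral. With $\tilde\sigma_T(t)=\sigma_T(t)-(\kappa t)^{-1}$,
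\begin{equation}\label{hilbert}
K_{\sigma_T}(x,y)=K_{\tilde\sigma_T}(x,y)-\frac\pi\kappa\,G_{\frac{x-y}2}\Big(\frac{x+y}2\Big),\qquad
G_b(x)=\frac1{2\pi^{3/2}}\int_0^\infty\frac{\sin\big(x\xi+\frac{\xi^3}{12}-\frac{b^2}\xi+\frac\pi4\big)}{\sqrt\xi}\,d\xi .
\end{equation}
\item \emph{Cosecant kernel formula.}
\[
F_T(s)=\int_\cC\frac{d\mu}{2\pi i\,\mu}\,e^{-\mu}\det(I-K_a^{\csc})_{L^2(\Gamma_\eta)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\mathrm P_{\Ai}$ has rank one, $\kappa f=\det(I-K_{\sigma_T}+\mathrm P_{\Ai})-\det(I-K_{\sigma_T})$. This gives $f$ a meaning where $I-K_{\sigma_T}$ is not invertible.

We have written out the factors $2\pi i$ that are implicit in \cite{ACQ}, and corrected three misprints in its preprint version. There the shift in $\hat K$ is printed as $s$ instead of $a/\kappa$. The Gumbel factor is printed as $e^{-e^{-r}}$, which goes with $f(a+r)$ rather than $f(a-r)$. The term with $G$ in \eqref{hilbert} is printed with a plus sign. All three points are settled by the computations of Section \ref{sec:forms}.
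\end{remark}

The proof in \cite{ACQ} starts from the Bethe ansatz formula of Tracy and Widom for ASEP \cite{TW}. It analyzes that formula in the weakly asymmetric limit and extends the convergence theorem of Bertini and Giacomin \cite{BeG} to delta initial data. Sasamoto and Spohn \cite{SS} found the answer independently from the same formula, and it was derived by the non-rigorous replica method in \cite{CLR,Dot}. Later routes go through Macdonald processes \cite{BC,BCF}, Markov duality \cite{BCS}, an identity between ASEP and the discrete Laguerre ensemble \cite{BO}, or an identity between $q$-Whittaker and periodic Schur measures \cite{IMS}. Each of these first solves a $q$-deformed model and then removes the deformation.

Borodin and Gorin \cite{BG} rewrote the result as $Ee^{-uV}=E\prod_i(1+ue^{\kappa\mathfrak a_i})^{-1}$, where $\{\mathfrak a_i\}$ is the Airy point process. Gorin and Sodin \cite{GS} deduced from this that $V$ has the law of $\sum_i\omega_ie^{\kappa\mathfrak a_i}$ with independent exponential $\omega_i$. This is the edge limit of a quadratic form in a random matrix, and they asked for a more direct relation between such matrix elements and polymers. We reverse the order of the deduction. We exhibit a polymer that \emph{is} a quadratic form in a random matrix at every finite size, and take the limit of both descriptions. Besides textbook analysis and probability, the only inputs are the Gelfand--Naimark integral \eqref{GN} over the unitary group and, for \eqref{hilbert} alone, the classical integral \eqref{airylap}.

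\subsubsection{Outline}
The argument consists of three results. Theorem \ref{matrix} is the finite identity and is proved in Section \ref{sec:matrix}. Theorem \ref{edge} is the limit of its matrix side and is proved in Section \ref{sec:edge}. Theorem \ref{polymer} is the limit of its polymer side and is proved in Section \ref{sec:polymer}. Together they give the Laplace transform of $V$, which Section \ref{sec:forms} inverts to obtain Theorem \ref{main}.

\subsection{A polymer and a product of triangular matrices}
Let $\omega_{k,j}$ be independent exponential variables of mean one. For $N,m\ge1$ define
\[
Z_{N,m}=\sum_{1\le j_0\le j_1\le\dots\le j_m\le N}\ \prod_{k=0}^m\omega_{k,j_k}.
\]
This is the strict-weak polymer, due to Sepp\"al\"ainen, with shape parameter one \cite{CSS,OO}. Let $R_1,\dots,R_m$ be independent $N\times N$ upper triangular matrices whose entries on and above the diagonal are independent standard complex Gaussians. Put $\Pi=R_m\cdots R_1$, and let $e^{y_1},\dots,e^{y_N}$ be the eigenvalues of $\Pi^*\Pi$, listed in random order. For a kernel $K$ and a function $\tau$ on $\R$ write
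\[
\mathcal D(K,\tau)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\R^n}\det[K(x_i,x_j)]_{i,j=1}^n\prod_{i=1}^n\tau(x_i)\,dx_i .
\]

\begin{theorem}\label{matrix}
For $u\ge0$,
\begin{equation}\label{key}
Ee^{-uZ_{N,m}}=E\prod_{i=1}^N\frac1{1+ue^{y_i}} .
\end{equation}
For bounded measurable $\tau$ we have $E\prod_i(1-\tau(y_i))=\mathcal D(K_{N,m},\tau)$, where
\begin{equation}\label{kernel}
K_{N,m}(x,y)=\int\frac{dz}{2\pi i}\oint\frac{dw}{2\pi i}\,\frac{z^N\Gamma(1+z)^m}{w^N\Gamma(1+w)^m}\,\frac{e^{-xz+yw}}{z-w}.
\end{equation}
The $w$ contour is any positively oriented circle centered at $0$, and the $z$ contour is any vertical line to the right of it.
\end{theorem}

To our knowledge \eqref{key} is new, but it has several close relatives. Other formulas for $Ee^{-uZ_{N,m}}$ were obtained from geometric $q$-TASEP in \cite{CSS} and from Whittaker functions in \cite{OO}. Imamura and Sasamoto \cite{IS}, and Cafasso and Claeys \cite{CC}, started from such formulas for other polymers and rewrote them in the shape \eqref{key}, with a \emph{signed} measure in place of the law of $y$. Following squared amplitudes through random linear maps is an old idea, used for Lyapunov exponents in \cite{CN} and for directed waves in \cite{SKR}. The link between triangular random walks, their radial parts and exponential functionals appears in \cite{BJ,Bou}.

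For $m=1$ the law of $y$ was found by Cheliotis \cite{Che}. For general $m$ we use the spherical transform as Kieburg and K\"osters \cite{KK} do for bi-invariant matrices. The passage to a double contour integral is standard; compare \cite{KZ,CC}.

\subsection{The crossover scaling}
From now on $m\to\infty$ and
\begin{equation}\label{scaling}
N=\lfloor m^{3/2}T^{-1/2}\rfloor,\qquad \theta=\frac Nm+\frac12,\qquad h=m(1+\log\theta)-\frac T{12},\qquad\text{so that}\quad \frac m{\theta^2}\to T .
\end{equation}
These choices make $z^N\Gamma(1+z)^me^{-hz}$ behave like a multiple of $e^{T(z-\theta)^3/6}$ near $z=\theta$. This suggests that the kernel \eqref{kernel}, centered at $h$, tends to
\begin{equation}\label{limitkernel}
K_\infty(x,y)=\int_{L_+}\frac{dz}{2\pi i}\int_{L_-}\frac{dw}{2\pi i}\,\frac{e^{\frac T6(z^3-w^3)-xz+yw}}{z-w}=\kappa^{-1}K_{\Ai}(x/\kappa,y/\kappa),\qquad L_\pm=\pm\tfrac14+i\R .
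\end{equation}
The second equality follows from $(z-w)^{-1}=\int_0^\infty e^{-t(z-w)}dt$ and the contour integral for $\Ai$. For $u\in\C\setminus(-\infty,0]$ put
\[
\tau_u(x)=\frac{ue^x}{1+ue^x},\qquad D(u)=\mathcal D(K_\infty,\tau_u).
\]
The series converges by Hadamard's inequality, because $|K_\infty(x,y)|\le Ce^{-(x+y)/4}$ and $\tau_u(x)e^{-x/2}$ is integrable.

\begin{theorem}\label{edge}
Under \eqref{scaling}, $E\prod_i(1+ue^{y_i-h})^{-1}\to D(u)$ for every $u>0$.
\end{theorem}

\subsection{The connection between the polymer and the stochastic heat equation}
The scaling \eqref{scaling} is also an intermediate disorder scaling for $Z_{N,m}$. The weights are not small, but the polymer takes long steps, so two copies of it seldom meet.

\begin{theorem}\label{polymer}
Under \eqref{scaling}, $e^{-h}Z_{N,m}$ converges in distribution to $V$.
\end{theorem}

Our proof is the chaos expansion argument of Alberts, Khanin and Quastel \cite{AKQ}; see also \cite{CSZ}. We give it in full because the step distribution changes with $m$. Theorems \ref{matrix}, \ref{edge} and \ref{polymer} together yield
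\begin{equation}\label{laplace}
Ee^{-uV}=D(u),\qquad u>0 .
\end{equation}
Throughout, $C$ and $c$ denote positive constants that do not depend on $m$.

\section{Proof of the triangular matrix formula}\label{sec:matrix}

\subsection{The polymer as a quadratic form}
Let $v^{0}$ be a standard complex Gaussian vector in $\C^N$, independent of the matrices, and let $v^{k}=R_kv^{k-1}$. Different coordinates of $v^k$ use different rows of $R_k$. So, given $v^0,\dots,v^{k-1}$, they are independent centered complex Gaussians, and $v^k_i$ has variance $\sum_{j\ge i}|v_j^{k-1}|^2$. Hence
\[
|v^0_i|^2=\omega'_{0,i},\qquad |v^k_i|^2=\omega'_{k,i}\sum_{j\ge i}|v^{k-1}_j|^2,
\]
where the $\omega'_{k,i}$ are independent exponential variables of mean one. Iterating,
\[
\|\Pi v^0\|^2=\sum_{j_0\ge j_1\ge\dots\ge j_m}\ \prod_{k=0}^m\omega'_{k,j_k}.
\]
The reflection $j\mapsto N+1-j$ shows that this has the law of $Z_{N,m}$.

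Now condition on $\Pi$ instead. The coordinates $\gamma_i$ of $v^0$ in an orthonormal eigenbasis of $\Pi^*\Pi$ are independent standard complex Gaussians, and $\|\Pi v^0\|^2=\sum_ie^{y_i}|\gamma_i|^2$. Since $Ee^{-t|\gamma_i|^2}=(1+t)^{-1}$, this proves \eqref{key}.

\subsection{The law of the singular values}
Write $\Delta(y)=\prod_{i<j}(y_j-y_i)$ and $c_N=\prod_{k<N}k!$. For a positive definite matrix $A$, let $d_j(A)$ be its leading principal minor of order $j$ divided by that of order $j-1$. For $\nu\in\C^N$ set
\[
\chi_\nu(A)=\prod_{j=1}^Nd_j(A)^{\nu_j+j-N},\qquad B(\nu,y)=c_N\frac{\det[e^{\nu_jy_i}]}{\Delta(\nu)\Delta(y)} .
\]
Quotients of this kind are extended by continuity, and $B(0,y)=1$. The Gelfand--Naimark formula (\cite{GN}, \cite[Theorem IV.5.7]{Hel}) states that if $A$ has eigenvalues $e^{y_1},\dots,e^{y_N}$ and $dU$ is the Haar probability measure on the unitary group, then
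\begin{equation}\label{GN}
\int\chi_\nu(UAU^*)\,dU=c_N\frac{\det[e^{\nu_jy_i}]}{\Delta(\nu)\Delta(e^{y})} .
\end{equation}
(For integers $\nu_1>\dots>\nu_N$ this is Weyl's character formula divided by his dimension formula.) Thus the Haar average of $\chi_\nu$ is $B(\nu,y)$ times that of $\chi_0$. For $\nu\in i\R^N$ we have $|\chi_\nu|=\chi_0$, and so $|B(\nu,y)|\le1$.

\begin{lemma}\label{transform}
For $\nu\in i\R^N$, $\ EB(\nu,y)=\prod_{j=1}^N\Gamma(1+\nu_j)^m$.
\end{lemma}

\begin{proof}
Let $A=\Pi^*\Pi$. Because $\Pi$ is upper triangular, $d_j(A)=|\Pi_{jj}|^2=\prod_k|(R_k)_{jj}|^2$. These are products of $m$ exponential variables, independent for different $j$. Therefore $E\prod_jd_j(A)^{\nu_j}=\prod_j\Gamma(1+\nu_j)^m$.

Define a probability measure $\hat P$ by $dP=b\,\chi_0(A)\,d\hat P$, where $b$ is a constant. Under $\hat P$ the entries of the $R_k$ are still independent. The only change is that $|(R_k)_{jj}|^2$ is now a gamma variable of shape $N-j+1$. Up to independent uniform phases in its rows, $R_k$ then has the law of the triangular factor that Gram--Schmidt produces from a full $N\times N$ complex Gaussian matrix (Bartlett's decomposition). So under $\hat P$ the matrix $R_k^*R_k$ is Wishart, and its law is invariant under unitary conjugation.

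The law of $A$ under $\hat P$ is invariant too. To see this, write $A=R_1^*A'R_1$ with $A'$ independent of $R_1$ and, by induction on $m$, invariant. Let $R_1=QS$ be the polar decomposition. Given $R_1$, the matrix $Q^*A'Q$ has the law of $A'$. Hence $A$ has the law of $SA'S$, and $S=(R_1^*R_1)^{1/2}$ and $A'$ are independent and invariant.

We may therefore average over conjugations under $\hat P$. By \eqref{GN},
\[
E\prod_jd_j(A)^{\nu_j}=b\,\hat E\chi_\nu(A)=b\,\hat E\big[B(\nu,y)\chi_0(A)\big]=EB(\nu,y).\qedhere
\]
\end{proof}

For $k\ge0$ define
\[
g_k(x)=\int\frac{dz}{2\pi i}\,z^k\Gamma(1+z)^me^{-xz},\qquad P_k(y)=\oint\frac{dw}{2\pi i}\,\frac{e^{yw}}{w^{k+1}\Gamma(1+w)^m}.
\]
The first integral is over any vertical line in $\re z>-1$, so $g_k(x)=O(e^{-\alpha x})$ on $\R$ for each $\alpha>-1$. By Fourier inversion, $\int e^{wx}g_k(x)dx=w^k\Gamma(1+w)^m$ for $\re w>-1$. The second integral is over any circle centered at $0$, since $1/\Gamma$ is entire. It is a polynomial of degree $k$ with leading coefficient $1/k!$. Using the circle $|w|=\frac12$ we get $\int P_kg_l=\oint w^{l-k-1}\frac{dw}{2\pi i}=\delta_{kl}$.

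We claim that $y$ has the density
\[
q(y)=\frac1{N!}\det[P_{k-1}(y_i)]\det[g_{k-1}(y_i)]=\frac{\Delta(y)}{N!\,c_N}\det[g_{k-1}(y_i)].
\]
By Andr\'eief's identity and Lemma \ref{transform}, for $\nu\in i\R^N$,
\[
\int B(\nu,y)q(y)\,dy=\frac{\det[\nu_j^{k-1}\Gamma(1+\nu_j)^m]}{\Delta(\nu)}=\prod_j\Gamma(1+\nu_j)^m=EB(\nu,y).
\]
Let $\Phi\in C_c^\infty(\R^N)$ be symmetric. Then $\Phi\Delta$ is antisymmetric, and Fourier inversion gives $\Phi(y)\Delta(y)=\int\phi(t)\det[e^{it_jy_l}]\,dt$ with $\phi$ a Schwartz function. In other words, $\Phi(y)=c_N^{-1}\int\phi(t)\Delta(it)B(it,y)\,dt$. Since $|B|\le1$, Fubini's theorem gives $E\Phi(y)=\int\Phi q$. This proves the claim.

Andr\'eief's identity now gives $E\prod_i(1-\tau(y_i))=\det[\delta_{kl}-\int\tau P_kg_l]_{k,l=0}^{N-1}$. This is the Fredholm determinant $\mathcal D(K,\tau)$ of the finite rank kernel $K(x,y)=\sum_{k<N}g_k(x)P_k(y)$. Finally,
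\[
\sum_{k<N}\frac{z^k}{w^{k+1}}=\frac{(z/w)^N-1}{z-w},
\]
and the term $-1$ contributes nothing to the $w$ integral when $z$ lies outside the circle. So $K=K_{N,m}$, and Theorem \ref{matrix} is proved.\qed

\section{Proof of the edge limit}\label{sec:edge}

\subsection{Proof of Theorem \ref{edge}}
Let $\Lambda(z)=z^N\Gamma(1+z)^me^{-hz}$ and $H(z)=\Lambda(\theta+z)/\Lambda(\theta)$. In \eqref{kernel} take the line $\re z=\theta+\frac14$ and the circle $|w|=\theta-\frac14$, and shift both variables by $\theta$. This gives
\[
K_m(x,y):=e^{\theta(x-y)}K_{N,m}(x+h,y+h)=\int_{L_+}\frac{dz}{2\pi i}\oint_{O_m}\frac{dw}{2\pi i}\,\frac{H(z)}{H(w)}\,\frac{e^{-xz+yw}}{z-w},
\]
where $O_m=\{w:|\theta+w|=\theta-\frac14\}$. The factor $e^{\theta(x-y)}$ cancels in determinants. The asymptotic analysis is contained in the following lemma, proved in Section \ref{sec:descent}.

\begin{lemma}\label{descent}
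$H(z)\to e^{Tz^3/6}$ locally uniformly. For large $m$,
\[
|H(z)|\le Ce^{-|\im z|}\quad(z\in L_+),\qquad |1/H(w)|\le Ce^{-c|w|^2}\quad(w\in O_m).
\]
\end{lemma}

On $O_m$ we have $0\le-(\re w+\frac14)\le|w|^2/2\theta$. Hence $|e^{yw}|\le e^{-y/4}e^{|w|^2/2\sqrt\theta}$ when $y\ge-\sqrt\theta$. Also $|z-w|\ge\frac12$. Parametrize $O_m$ by arc length $\ell$ from the point $-\frac14$. Then $|w|\ge2|\ell|/\pi$, and $w\to-\frac14+i\ell$ as $m\to\infty$. Lemma \ref{descent} and dominated convergence give $K_m\to K_\infty$ pointwise, together with the bound
\[
|K_m(x,y)|\le Ce^{-(x+y)/4},\qquad x,y\ge-\sqrt\theta .
\]
By Hadamard's inequality, $|\det[K_m(x_i,x_j)]_{i,j=1}^n|\le C^nn^{n/2}\prod_ie^{-x_i/2}$ when all $x_i\ge-\sqrt\theta$. A second use of dominated convergence, with Theorem \ref{matrix}, shows that
\[
E\prod_{i:\,y_i-h\ge-\sqrt\theta}\frac1{1+ue^{y_i-h}}=\mathcal D\big(K_m,\tau_u\mathbf 1_{[-\sqrt\theta,\infty)}\big)\longrightarrow D(u).
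\]
The product over the remaining points lies between $1-uNe^{-\sqrt\theta}$ and $1$. It tends to $1$ uniformly, because $N=O(\theta^3)$.\qed

\subsection{Proof of Lemma \ref{descent}}\label{sec:descent}
Write Stirling's formula as $\Gamma(1+z)=\sqrt{2\pi}\,z^{z+1/2}e^{-z+\beta(z)}$ on $\C\setminus(-\infty,0]$. As $z\to\infty$ in $\re z\ge0$, we have $\beta(z)=O(|z|^{-1})$ and $\beta'(z)=-\frac1{12}z^{-2}+O(|z|^{-4})$. For $\im z>0$ the reflection formula reads $e^{-\beta(z)}=e^{\beta(-z)}(1-e^{2\pi iz})$. So $\re\beta(z)\ge-C$ for all large $z$ off the cut.

Since $N+m/2=m\theta$, we obtain
\begin{gather*}
H(z)=\exp\big\{m\theta\,\Psi(1+z/\theta)+b(z)\big\},\\
\Psi(\zeta)=(1+\zeta)\log\zeta-2(\zeta-1),\qquad b(z)=m\big(\beta(\theta+z)-\beta(\theta)\big)+\tfrac T{12}z .
\end{gather*}
We have $\Psi(\zeta)=\frac16(\zeta-1)^3+O(|\zeta-1|^4)$, and $b\to0$ locally uniformly. This proves the first assertion. The estimates on $\beta$ also show that $|b(z)|\le C|z|$ on $L_+$ and on the right half of $O_m$, and that $\re b\ge-Cm$ on the left half of $O_m$.

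By symmetry it suffices to prove the two bounds in the upper half plane. Let $\alpha_\pm=1\pm\frac1{4\theta}$. Note that $m\theta\Psi(\alpha_\pm)$ is bounded and that $\Psi'(\zeta)=\log\zeta+\zeta^{-1}-1$.

\emph{The line.} Here $\zeta=1+z/\theta=\alpha_++it$ with $t=\im z/\theta$. With $\varphi=\arg\zeta=\arctan(t/\alpha_+)$,
\[
-\partial_t\re\Psi=\im\Psi'=\varphi-\frac{\sin\varphi}{|\zeta|}\ge\Big(1-\frac1{\alpha_+}\Big)\varphi\ge\frac{\varphi}{5\theta}.
\]
Integrating in $t$ gives
\[
m\theta\re\Psi\le C-cm\min(t^2,t)\le C-c'\min\big((\im z)^2,\theta\im z\big).
\]
For large $\theta$ this outweighs $|b(z)|\le C|z|$ and gives the first bound.

\emph{The circle.} Here $\zeta=1+w/\theta=\alpha_-e^{i\varphi}$ with $0\le\varphi<\pi$, and
\[
\partial_\varphi\re\Psi=-\im(\zeta\Psi')=\alpha_-(\sin\varphi-\varphi\cos\varphi)+\alpha_-\log(1/\alpha_-)\sin\varphi .
\]
Both terms are nonnegative, and $\theta\alpha_-\log(1/\alpha_-)\to\frac14$. Integrating in $\varphi$, for large $m$,
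\[
m\theta\re\Psi\ge-C+\tfrac15m(1-\cos\varphi)+cm\theta\,\mathbf 1_{\varphi\ge\pi/2}.
\]
Since $|w|^2\le\frac1{16}+2\theta^2(1-\cos\varphi)$, the first two terms are together at least $c|w|^2-C$. For $\varphi\le\pi/2$ this outweighs $|b(w)|\le C|w|$. For $\varphi\ge\pi/2$ the last term outweighs $\re b\ge-Cm$. This gives the second bound.\qed

\section{The continuum limit of the polymer}\label{sec:polymer}
This section proves Theorem \ref{polymer}. We first compute the mean, and then pass to the limit in the chaos expansion of $Z_{N,m}/EZ_{N,m}$.

\subsection{The mean}
Counting paths, and using $N+i=m\theta+(i-m/2)$,
\[
EZ_{N,m}=\binom{N+m}{m+1}=\frac{(m\theta)^{m+1}}{(m+1)!}\prod_{i=0}^m\Big(1+\frac{i-m/2}{m\theta}\Big).
\]
In the logarithm of the product the linear terms cancel, and what remains is $-m/(24\theta^2)+o(1)$. The prefactor is asymptotic to $e^{m(1+\log\theta)}\theta/\sqrt{2\pi m}$. Therefore
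\begin{equation}\label{mean}
e^{-h}EZ_{N,m}\to e^{T/24}p(T,0).
\end{equation}

\subsection{The random walk}
Put $n=m+2$, $\e=T/n$ and $\lambda=(N-1)/n$. Let $S_k$ be the random walk from $0$ whose steps are geometric on $\{0,1,\dots\}$ with mean $\lambda$, and let $q_k(j)=P(S_k=j)$. The steps have variance $v^2=\lambda(1+\lambda)$, and $\e v^2\to1$ by \eqref{scaling}. Conditioned on $S_n=N-1$, the sequence $(S_1+1,\dots,S_{n-1}+1)$ is uniformly distributed over the paths in $Z_{N,m}$.

\begin{lemma}\label{llt}
For $k\ge1$, $\ \e^{-1}q_k(j)\le C(k\e)^{-1/2}$. If $k\e\to t>0$ and $\e(j-k\lambda)\to x$, then $\e^{-1}q_k(j)\to p(t,x)$.
\end{lemma}

\begin{proof}
A centered step has characteristic function $\psi(\xi)=e^{-i\lambda\xi}/(1+\lambda-\lambda e^{i\xi})$, and
\[
\e^{-1}q_k(j)=\frac1{2\pi}\int_{|\xi|\le\pi/\e}e^{-i\xi\e(j-k\lambda)}\psi(\e\xi)^k\,d\xi .
\]
We have $|\psi(\xi)|^{-2}=1+4v^2\sin^2(\xi/2)$. So for $k\ge2$ the integrand is at most
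\[
(1+c\e\xi^2)^{-k/2}\le(1+ck\e\xi^2/2)^{-1}
\]
in modulus. This gives the bound for $k\ge2$, and for $k=1$ it follows from $q_1\le1/(1+\lambda)\le1/v$. For fixed $\xi$, $\log\psi(\e\xi)=-\frac12v^2\e^2\xi^2+O(\e^{3/2})$. The limit follows by dominated convergence.
\end{proof}

\subsection{The chaos expansion}
Tile $[0,T)\times\R$ by the squares
\[
Q_{k,j}=[k\e,(k+1)\e)\times[\e(j-k\lambda),\e(j+1-k\lambda)),\qquad 0\le k<n,\quad j\in\Z .
\]
Attach to them independent copies $\xi_{k,j}$ of $\omega_{0,1}-1$, which has mean $0$ and variance $1$. For $f\in L^2(\Sigma_r\times\R^r)$ define
\[
I_r^m(f)=\sum_{k_1<\dots<k_r}\ \sum_{j_1,\dots,j_r}\Big(\e^{-r}\int_{Q_{k_1,j_1}\times\dots\times Q_{k_r,j_r}}f\Big)\prod_{l=1}^r\xi_{k_l,j_l}.
\]
The monomials are orthonormal. So $I_r^m$ is a contraction into $L^2(P)$, and terms of different order are orthogonal. The same is true of $I_r$.

Let $\rho_{r,m}$ equal $\e^{-r}P(S_{k_1}=j_1,\dots,S_{k_r}=j_r\mid S_n=N-1)$ on $\prod_lQ_{k_l,j_l}$ for $1\le k_1<\dots<k_r<n$, and let it vanish elsewhere. Writing each weight as $1+\xi$ and expanding the product shows that
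\begin{equation}\label{discretechaos}
Z_{N,m}/EZ_{N,m}\overset{d}{=}\sum_{r\ge0}I_r^m(\rho_{r,m}).
\end{equation}

\emph{Convergence of the coefficients.} By the Markov property, with $k_0=j_0=0$, $k_{r+1}=n$ and $j_{r+1}=N-1$,
\[
\rho_{r,m}=\frac{\prod_{l=1}^{r+1}\e^{-1}q_{k_l-k_{l-1}}(j_l-j_{l-1})}{\e^{-1}q_n(N-1)} .
\]
Lemma \ref{llt} gives $\rho_{r,m}\to\rho_r^0$ pointwise. On the support of $\rho_{r,m}$ we have $t_l-t_{l-1}\le2\e(k_l-k_{l-1})$. So the lemma also bounds $\rho_{r,m}$, and hence $\rho^0_r$, by
\[
M_r(t)=C^{r+1}\prod_{l=1}^{r+1}(t_l-t_{l-1})^{-1/2},\qquad\text{where}\quad \sum_r\int_{\Sigma_r}M_r=\sum_r\frac{(C\sqrt\pi)^{r+1}T^{(r-1)/2}}{\Gamma(\frac{r+1}2)}<\infty .
\]
For fixed $t\in\Sigma_r$, the function $\rho_{r,m}(t,\cdot)$ is either zero or a probability density, and it is a probability density for large $m$. By Scheff\'e's lemma,
\[
\int(\rho_{r,m}-\rho^0_r)^2\,dx\le M_r(t)\int|\rho_{r,m}-\rho_r^0|\,dx\longrightarrow0 .
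\]
The left side is at most $2M_r(t)$, so dominated convergence gives $\sum_r\|\rho_{r,m}-\rho_r^0\|_2^2\to0$. We may therefore replace $\rho_{r,m}$ by $\rho_r^0$ in \eqref{discretechaos}.

\emph{Convergence of the noise.} For finitely many bounded rectangles $J\subset[0,T)\times\R$, the variables $I_1^m(\mathbf 1_J)$ converge jointly in distribution to $I_1(\mathbf 1_J)$. This is the central limit theorem: the coefficients are at most $\e$, and the covariances tend to the areas $|J\cap J'|$.

Now let $J_1,\dots,J_r$ be rectangles whose time intervals come in increasing order and are at positive distance from each other, and let $f=\mathbf 1_{J_1\times\dots\times J_r}$. Then $I_r(f)=\prod_lI_1(\mathbf 1_{J_l})$, and $I_r^m(f)=\prod_lI_1^m(\mathbf 1_{J_l})$ for large $m$. Hence $\sum_rI_r^m(f_r)\to\sum_rI_r(f_r)$ in distribution whenever each $f_r$ is a linear combination of such indicators and only finitely many are nonzero. These sequences are dense in $\bigoplus_rL^2(\Sigma_r\times\R^r)$. By the contraction property the convergence extends to $f_r=\rho_r^0$.

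Since $-\W$ has the law of $\W$, comparison with \eqref{chaos} shows that $Z_{N,m}/EZ_{N,m}$ converges in distribution to $\cZ(T,0)/p(T,0)$. Together with \eqref{mean}, this proves Theorem \ref{polymer}.\qed

\section{The three forms of the crossover distribution function}\label{sec:forms}
It remains to derive Theorem \ref{main} from \eqref{laplace}. The kernel manipulations are essentially those of \cite[Section 4]{ACQ}, and we use standard properties of Fredholm determinants from \cite{Sim}. Set $u=-\mu e^{-a}$ and $\tilde D(\mu)=D(u)$ for $\mu\notin[0,\infty)$.

\subsection{Proof of the cosecant kernel formula}
For $z\in L_+$ and $w\in L_-$ we have $\re(z-w)=\frac12$, and Euler's beta integral gives
\begin{equation}\label{beta}
\int_\R\tau_u(x)e^{-x(z-w)}\,dx=\frac{\pi u^{z-w}}{\sin\pi(z-w)} .
\end{equation}
By \eqref{limitkernel},
\[
\det[K_\infty(x_i,x_j)]=\int_{L_+^n}\int_{L_-^n}\det\Big[\frac1{z_i-w_j}\Big]\prod_{i=1}^ne^{\frac T6(z_i^3-w_i^3)-x_i(z_i-w_i)}\frac{dw_i\,dz_i}{(2\pi i)^2}.
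\]
Insert this in the series for $D(u)$ and integrate out the $x_i$ with \eqref{beta}. Each integral converges absolutely. The result is the Fredholm series of $\det(I-M_u)_{L^2(L_-)}$, where
\[
M_u(w,w')=\int_{L_+}\frac{dz}{2\pi i}\ \frac{e^{Tz^3/12}}{z-w}\cdot\frac{\pi u^{z-w'}e^{Tz^3/12-Tw'^3/6}}{\sin\pi(z-w')} .
\]
The substitution $(z,w)=-2^{1/3}(\zeta,\eta)$ turns $M_u$ into $K_a^{\csc}$; the integral in parentheses in $K_a^{\csc}$ is evaluated by \eqref{beta}. Thus $\tilde D(\mu)=\det(I-K_a^{\csc})_{L^2(\Gamma_\eta)}$.

The exponentials in $M_u$ have Gaussian decay along the contours, and $|u^{z-w'}/\sin\pi(z-w')|\le2|u|^{1/2}$ for $|\arg u|\le\pi$. So the two displayed factors are Hilbert--Schmidt kernels, and $M_u$ has trace norm at most $C|u|^{1/2}$. It follows that $\tilde D$ is analytic off $[0,\infty)$, extends continuously to both sides of this cut, and satisfies
\begin{equation}\label{growth}
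|\tilde D(\mu)-1|\le e^{C|\mu|^{1/2}}-1 .
\end{equation}

Let $Y=e^{-a}V$. By \eqref{laplace} and analytic continuation, $\tilde D(\mu)=Ee^{\mu Y}$ for $\re\mu\le0$. The function $e^{-\mu/2}\tilde D(\mu)$ is therefore bounded on the imaginary axis, and by \eqref{growth} it is bounded on both sides of the cut. By \eqref{growth} and the Phragm\'en--Lindel\"of principle, it is bounded in the first and fourth quadrants.

For $y>\frac12$ we can thus deform $\cC$ into the downward line $\re\mu=-2$ in the following integral:
\[
\int_\cC e^{-y\mu}\tilde D(\mu)\frac{d\mu}{2\pi i\,\mu^2}=E\int_{-2+i\infty}^{-2-i\infty}e^{\mu(Y-y)}\frac{d\mu}{2\pi i\,\mu^2}=-E(y-Y)^+ .
\]
Take the right derivative at $y=1$, using \eqref{growth} on the left side. This gives
\begin{equation}\label{inversion}
F_T(s)=P(Y\le1)=\int_\cC e^{-\mu}\tilde D(\mu)\frac{d\mu}{2\pi i\,\mu},
\end{equation}
which is part iii.

\subsection{Proof of the crossover Airy kernel formula}
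The function $\sigma=\sigma_{T,\mu}$ is bounded, avoids $(-\infty,0]$, and decays exponentially at $-\infty$. So the kernel $L(t,x)=\sqrt{\sigma(t)}\Ai(t+x)$ defines a Hilbert--Schmidt operator from $L^2(a/\kappa,\infty)$ to $L^2(\R)$. Let $L'$ be its transpose. Then $L'L=K_\sigma$, and $LL'$ has kernel $\hat K(t+a/\kappa,t'+a/\kappa)$. Hence
\[
\det(I-K_\sigma)_{L^2(a/\kappa,\infty)}=\det(I-\hat K)_{L^2(\R)}.
\]
Since $\sigma(x-a/\kappa)=\tau_u(\kappa x)$, the Fredholm series of the right side is $D(u)$, by \eqref{limitkernel}. Part i now follows from \eqref{inversion}.

\subsection{Proof of the Gumbel convolution formula}
Write $\tilde D=1+(\tilde D-1)$ in \eqref{inversion}. The first term contributes $1$. In the second, \eqref{growth} allows us to collapse $\cC$ onto the two sides of the cut. With $\mu=e^r$,
\begin{equation}\label{jump}
F_T(s)=1-\frac1{2\pi i}\int_\R e^{-e^r}\big(\tilde D(e^r+i0)-\tilde D(e^r-i0)\big)\,dr .
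\end{equation}
For $\mu=e^{r\pm i\kappa\delta}$ we have $\sigma_{T,\mu}(t)=\sigma_T(t+r/\kappa\pm i\delta)$. After a translation by $r/\kappa$, the operator $K_{\sigma_{T,\mu}}$ becomes $\int\sigma_T(t\pm i\delta)\mathrm P_t\,dt$ on $L^2((a-r)/\kappa,\infty)$. Here $\mathrm P_t$ is the rank one operator with kernel $\Ai(x+t)\Ai(y+t)$.

The map $t\mapsto\mathrm P_t$ is $C^1$ in trace norm. Its norm grows like $|t|^{1/2}$ at $-\infty$, where $\sigma_T$ decays exponentially, and it decays rapidly at $+\infty$. The only real pole of $\sigma_T$ is at $0$, with residue $1/\kappa$. By the Plemelj formula, the operators converge in trace norm to $K_{\sigma_T}\mp i\pi\kappa^{-1}\mathrm P_{\Ai}$ as $\delta\downarrow0$. Therefore
\[
\tilde D(e^r\pm i0)=\det\big(I-K_{\sigma_T}\pm i\pi\kappa^{-1}\mathrm P_{\Ai}\big)_{L^2((a-r)/\kappa,\infty)} .
\]
The determinant is an affine function of the coefficient of $\mathrm P_{\Ai}$. So the difference in \eqref{jump} is $2\pi if(a-r)$, which proves the convolution formula.

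For \eqref{hilbert}, fix $x,y$ and let $g(t)=\Ai(x+t)\Ai(y+t)$. We must show that $\PV\int g(t)\,dt/t=-\pi G_{\frac{x-y}2}(\frac{x+y}2)$. We use the classical formula \cite[Lemma 2.6]{Ok}
\begin{equation}\label{airylap}
\hat g(z):=\int_\R e^{zt}g(t)\,dt=\frac1{2\sqrt{\pi z}}\exp\Big\{\frac{z^3}{12}-\frac{z(x+y)}2-\frac{(x-y)^2}{4z}\Big\},\qquad \re z>0 .
\end{equation}
For $\delta>0$ the function $e^{\delta t}g(t)$ is real and Schwartz, so
\[
\PV\int_\R\frac{e^{\delta t}g(t)}t\,dt=-\im\int_0^\infty\hat g(\delta-i\xi)\,d\xi .
\]
Let $\delta\downarrow0$. On the left we may pass to the limit because $g(t)=O(|t|^{-1/2})$ at $-\infty$. The right side of \eqref{airylap} is $O(|z|^{-1/2})$ in the strip $0\le\re z\le1$. By Cauchy's theorem, replacing $\delta$ by $0$ on the right therefore costs only $O(\sqrt\delta)$. Finally,
\[
\hat g(-i\xi)=\frac1{2\sqrt{\pi\xi}}\exp\Big\{i\Big(\frac{x+y}2\,\xi+\frac{\xi^3}{12}-\frac{(x-y)^2}{4\xi}+\frac\pi4\Big)\Big\}.
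\]
This gives \eqref{hilbert} and completes the proof of Theorem \ref{main}.\qed

\end{document}
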